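\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZA}{\widehat{\mathbb{Z}}_A}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A local--global principle for unit fraction representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

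\begin{abstract}
We give necessary and sufficient conditions on an arbitrary set $A$ of positive integers for every positive rational number, subject to the necessary congruence conditions, to be a sum of distinct unit fractions with denominators in $A$. This answers a question of Bloom that goes back to Wilf and Graham. The method also applies to very thin sets. It shows that every sufficiently small positive rational is represented by any set with $x^{1-\delta}$ elements up to $x$ and level of distribution $x^{\theta}$, provided that $\theta>2\delta$, and the constant $2$ is best possible. The same conclusion holds for the sequence $\lfloor n^c\rfloor$ for almost every $c>1$. We also treat shifts of sets of primes of relative density $(\log x)^{-1/2+\eps}$, and of arbitrary positive density subsets of the Golomb primes.
\end{abstract}

\maketitle

\section{Introduction}

Every positive rational number is a finite sum of distinct unit fractions. Much of the literature on these sums (see the survey~\cite{BE}) asks what remains true when the denominators must come from a prescribed infinite set $A\subseteq\N$. Write
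\[
R(B):=\sum_{n\in B}\frac1n,
\]
and say that $A$ \emph{represents} $r$ if $r=R(B)$ for some finite $B\subseteq A$. Call a positive integer \emph{admissible} if it divides the least common multiple of finitely many elements of $A$, and call a rational number admissible if its denominator is. Only admissible rationals can be represented. The following question was posed by Bloom~\cite{BloomShifted}, and goes back to Wilf~\cite{Wilf} and Graham~\cite{Graham}.

\begin{question}\label{q:main}
Which sets $A\subseteq\N$ represent every positive admissible rational number?
\end{question}

The answer is known for a number of special families. Breusch~\cite{Breusch} and Stewart~\cite{Stewart} treated the odd numbers. Graham~\cite{Graham}, Eppstein~\cite{Eppstein} and van Doorn and Kova\v{c}~\cite{vDK} found general theorems for sets with a strong multiplicative structure. Using the circle method of Croot~\cite{Croot03}, as developed in~\cite{BloomDensity,LS}, Bloom~\cite{BloomShifted} settled the case of shifted primes and Agrawal~\cite{Agrawal} that of shifted Golomb primes. For products of two primes, see Li~\cite{Li}. In the negative direction, neither the primes nor a larger set constructed by Pomerance (see~\cite{BloomDensity}) represents $1$. To our knowledge, no criterion valid for all sets was known.

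Our main result is such a criterion. Besides the divergence of $R(A)$, it has one local and one global condition.

The local condition comes from a familiar technique~\cite{Martin,Croot01}: remove the largest prime power from a denominator by subtracting a few unit fractions, and repeat. If $Q\mid Q'$, we say that a finite set $C\subseteq\N$ \emph{clears $Q'$ over $Q$} if for every integer $a$ there is $B\subseteq C$ with
\[
\frac{a}{Q'}-R(B)\in\frac1Q\Z.
\]
When $Q'/Q$ is a prime $p$, this is a statement about subset sums modulo $p$.

\begin{definition*}
A \emph{ladder} in $A$ consists of admissible integers $Q_0\mid Q_1\mid Q_2\mid\cdots$ and pairwise disjoint finite sets $C_{j,i}\subseteq A$, for $j\geq1$ and $1\leq i\leq5$, such that
\begin{itemize}
\item every admissible integer divides some $Q_j$;
\item each $C_{j,i}$ clears $Q_j$ over $Q_{j-1}$;
\item the union $U$ of the sets $C_{j,i}$ satisfies $R(U)<\infty$.
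\end{itemize}
\end{definition*}

For example, $A$ has a ladder if every large admissible prime power $q$ is the largest prime power divisor of $5q$ elements of $A$ greater than $q^3$ (see Observation~\ref{obs}). The definition asks for no exact representation and says nothing about the primes dividing $Q_0$, which may be as large as we like. We have not tried to reduce the number five.

For the global condition, let $\ZA$ be the inverse limit of the rings $\Z/Q\Z$ over admissible $Q$. Thus an element $t\in\ZA$ is a compatible choice of residues, and $\Z\subseteq\ZA$. Let $t_n$ be the integer in $(-n/2,n/2]$ that is congruent to $t$ modulo $n$. If $t\in\Z$, then $t_n$ is bounded. An obstruction is an element that imitates an integer along $A$ without being one.

\begin{definition*}
An \emph{obstruction} for $A$ is an element $t\in\ZA\setminus\Z$ such that, for some $K\geq1$,
\begin{equation}\label{eq:obs}
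\sum_{\substack{n\in A\\ |t_n|>K}}\frac{|t_n|}{n}<\infty.
\end{equation}
\end{definition*}

\begin{theorem}[Main result]\label{thm:main}
An infinite set $A\subseteq\N$ represents every positive admissible rational number if and only if
\begin{enumerate}
\item[(i)] $R(A)=\infty$,
\item[(ii)] $A$ has a ladder, and
\item[(iii)] $A$ has no obstruction.
\end{enumerate}
In that case the denominators can all be taken larger than any given number.
\end{theorem}

Neither (ii) nor (iii) can be omitted (Remark~\ref{rem:indep}). The theorem is not a decision procedure, since a ladder has to be found for each set. Its use is that conditions (ii) and (iii) can be checked by counting, and that (iii) concerns one fixed $t$ at a time. The circle method, in contrast, needs estimates that are uniform over exponentially many frequencies. When $R(A)<\infty$, the same proof represents all sufficiently small admissible rationals under a mild growth condition (Proposition~\ref{prop:main}). We give four applications.

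The first concerns shifted primes. Bloom's theorem~\cite{BloomShifted} applies to sets of positive relative density in the primes. Agrawal's theorem~\cite{Agrawal} applies to one particular set, of relative density about $1/\log\log x$. We can treat general sets of relative density $(\log x)^{-1/2+\eps}$. Let $A(x)$ be the number of elements of $A$ up to $x$, and let $A(x;q)$ be the number of these that are divisible by $q$.

\begin{theorem}[Sparse sets of shifted primes]\label{thm:primes}
Let $h$ be a nonzero integer, let $1\leq\kappa<3/2$, and let $A=\{p-h:p\in\cS\}$, where $\cS$ is a set of primes greater than $h$. Suppose that $A(x)\geq x/(\log x)^{\kappa}$ for all large $x$. Suppose also that, for each admissible prime power $q$, we have $A(x;q)\geq x/(\log x)^{\kappa}$ for arbitrarily large $x$. Then $A$ represents every sufficiently small positive admissible rational. If $\sum_{p\in\cS}1/p=\infty$, then $A$ represents every positive admissible rational.
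\end{theorem}

An odd prime is a \emph{Golomb prime} if it is not congruent to $1$ modulo any smaller Golomb prime. Agrawal notes that her method does not reach arbitrary positive density subsets of the Golomb primes. Theorem~\ref{thm:primes} does.

\begin{corollary}\label{cor:golomb}
Let $h\neq0$, and let $\cS$ be a set of Golomb primes greater than $|h|$ with positive lower density relative to the Golomb primes. Let $a,b\in\N$, and suppose that $\{p\in\cS:p\equiv h\pmod q\}$ has positive upper relative density for each prime power $q\mid b$. Then $\{p-h:p\in\cS\}$ represents $a/b$. In particular, it represents every positive integer.
\end{corollary}

The second application shows that a level of distribution is enough by itself, even for sets that are sparse by a power of $x$.

\begin{theorem}[Sets with a level of distribution]\label{thm:level}
Let $0<2\delta<\theta<1$. Suppose that for all large $x$ we have
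\begin{equation}\label{eq:level}
\#\{n\in A\cap(x,2x]:\ d\mid n\}\geq\frac{x^{1-\delta}}{d}\qquad\text{for all }d\leq x^{\theta}.
\end{equation}
Then $A$ represents every sufficiently small positive rational, and every positive rational if $R(A)=\infty$.

The constant $2$ is best possible: if $0<\theta<1/2$ and $\theta<2\delta$, then some set satisfying \eqref{eq:level} represents none of $1/2,1/4,1/8,\dots$.
\end{theorem}

The last two applications include sets far too thin to satisfy the hypothesis of Theorem~\ref{thm:level}. Graham~\cite{GrahamPowers} proved that the $k$th powers represent all sufficiently small positive rationals. His proof depends on their multiplicative structure, which is lost when the exponent is not an integer.

\begin{theorem}[Piatetski-Shapiro sequences]\label{thm:PS}
For every $c\in(1,6/5)$, and for Lebesgue almost every $c>1$, the set $A_c:=\{\lfloor n^c\rfloor:n\in\N\}$ represents every sufficiently small positive rational.
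\end{theorem}

Eppstein's theorem~\cite{Eppstein} concerns sets that are closed under doubling. We obtain a version for every multiplier.

\begin{theorem}\label{thm:digits}
Let $g\geq2$ be an integer. Suppose that $gn\in A$ for all $n\in A$, and that at least $6g$ elements of $A$ are coprime to $g$. Then $A$ represents every sufficiently small positive admissible rational.
\end{theorem}

For instance, every sufficiently small positive rational is a sum of distinct unit fractions whose denominators have only the decimal digits $0$ and $1$.

Theorem~\ref{thm:main} is a counterpart of results on sums of distinct integers. Cassels~\cite{Cassels} showed that a growth condition, together with the divergence of $\sum_{a\in A}\|a\alpha\|^2$ for all real $\alpha\notin\Z$, makes every large integer a sum of distinct elements of $A$. Bergelson and Simmons~\cite{BS} introduced an approach to such theorems through Bohr sets, and Fan~\cite{Fan} developed it to prove Erd\H{o}s' conjectured strengthening of Cassels' theorem. We owe the plan of our proof to these two papers. In our setting no growth condition can suffice, and the ladder takes its place.

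\section{Notation and outline of the proof}\label{sec:notation}

\subsection*{Notation}
\begin{itemize}
\item The letters $p$ and $\ell$ denote primes. We put $L_y:=\lcm(1,2,\dots,y)$ and $kD:=\{kd:d\in D\}$. We write $\bar d$ for an inverse of $d$ to the modulus under discussion.
\item We put $e(z)=e^{2\pi iz}$, and $\|z\|$ is the distance from $z$ to the nearest integer.
\item $G$ is the additive group of admissible rationals. For $t\in\ZA$ and $s\in G$, the product $ts$ is well defined modulo $1$, and $\|t/n\|=|t_n|/n$. If $d\mid n$, then $|t_d|\leq|t_n|$, and $t_d=t_n$ whenever $|t_n|<d/2$. The space $\ZA$ is compact and metrizable. We write $\widehat\Z$ for it when every positive integer is admissible.
\item For $E\subseteq A$, let $\Gamma(E)$ be the set of $t\in\ZA$ for which \eqref{eq:obs} holds for some $K$, with $E$ in place of $A$. Then $\Z\subseteq\Gamma(E)$ and $\Gamma(E\cup E')=\Gamma(E)\cap\Gamma(E')$, and condition (iii) says that $\Gamma(A)=\Z$. If $R(E)<\infty$, then $t\in\Gamma(E)$ if and only if $\sum_{n\in E}\|t/n\|<\infty$.
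\item For a set $\cL$ of primes, $w(\cL,x):=\sum_{\ell\in\cL,\ \ell\leq x}1/\ell$.
\item The symbols $O$, $o$, $\ll$ and $\asymp$ have their usual meanings. We use Mertens' estimates, the prime number theorem and the divisor bound without comment.
\end{itemize}

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}
Necessity is elementary. For sufficiency, view the ladder as five strands, each containing one set $C_{j,i}$ for every $j$. Descending one strand reduces any admissible rational to a multiple of $1/Q_0$, at a small cost. The difficulty is that we cannot control which multiple appears, and we need it to be $0$.

The descent does show that the numbers represented by one strand have density at least $1/Q_0$ in $Q_k^{-1}\Z/\Z$, for every $k$. Three strands together therefore represent a translate of a Bohr set in $G$, defined by finitely many elements of $\ZA$ (Lemma~\ref{lem:bohr}). We know nothing about these elements. However, a set with no obstruction has reciprocal sums that move a given rational into any such Bohr set (Lemma~\ref{lem:approx}). The other two strands ensure that no obstruction appears when the first three are removed from $A$ (Lemma~\ref{lem:split}).

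Section~\ref{sec:tools} contains the tools for building ladders and excluding obstructions. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and the applications in Sections~\ref{sec:primes}--\ref{sec:digits}.

\section{Some technical estimates}\label{sec:tools}

We begin with two ways of clearing a denominator.

\begin{observation}\label{obs}
If $\lcm(Q,n)=Q'$ for every $n\in C$, and $|C|\geq Q'/Q$, then $C$ clears $Q'$ over $Q$. Indeed, each $1/n$ generates the cyclic group $Q'^{-1}\Z/Q^{-1}\Z$. No proper nonempty subset of this group is invariant under a generator, so each new element of $C$ enlarges the set of subset sums until the group is covered.
\end{observation}

The second way needs far fewer elements. Its proof combines three known ideas: counting small multiples of inverses by divisors (compare~\cite{Conlon}), bounding a diameter with Chebyshev polynomials~\cite{CFM}, and the growth argument of Erd\H{o}s and Heilbronn~\cite{EH}.

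\begin{lemma}\label{lem:cover}
There is an absolute constant $K_0$ with the following property. Let $k\in\N$ and $M,\tau\geq1$, and let $D\subseteq[1,M]$ be a set of integers coprime to $k$. Suppose that no positive integer up to $kM$ has more than $\tau$ divisors in $D$.
\begin{enumerate}
\item[(a)] If $k\nmid a$ and $0<\rho\leq1$, then at most $(2\rho M+1)\tau$ elements $d\in D$ satisfy $\|a\bar d/k\|\leq\rho$.
\item[(b)] If $|D|\geq K_0\sqrt{M\tau}\log(2k)$ and every $d\in D$ divides $Q$, then $kD$ clears $\lcm(Q,k)$ over $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each such $d$ there is an integer $b$ with $|b|\leq\rho k$ and $bd\equiv a\pmod k$. So $d$ divides an integer in $[-\rho kM,\rho kM]$ that is congruent to $a$ modulo $k$. There are at most $2\rho M+1$ of these integers, and none is zero.

(b) We may assume that $k\geq2$. Since $1/(kd)-\bar d/k\in d^{-1}\Z\subseteq Q^{-1}\Z$, it suffices to show that the subset sums of the residues $\bar d$ cover $\Z/k\Z$.

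As $M\geq|D|$, the hypothesis gives $|D|\geq K_0^2\tau\geq8\tau$. Put
\[
\rho=\frac{|D|}{16M\tau}\leq\frac1{16},\qquad J=\lceil\rho^{-1}\log(2k)\rceil.
\]
Let $D'\subseteq D$ have at least $|D|/2$ elements. If $k\nmid a$, then by (a) at least half of the $d\in D'$ satisfy $\|a\bar d/k\|>\rho$. Since $1-\cos2\pi z\geq8\|z\|^2$, we get
\[
\lambda_a:=\frac1{|D'|}\sum_{d\in D'}\cos\frac{2\pi a\bar d}{k}\leq1-4\rho^2.
\]
Let $T_J$ be the Chebyshev polynomial of degree $J$, and let $P(X)=T_J(X+4\rho^2)$. Then $|P(\lambda_a)|\leq1$ for $k\nmid a$, while $P(1)\geq\frac12(1+2\rho)^J\geq k$. Hence, with $\lambda_0=1$,
\[
\sum_{a\bmod k}P(\lambda_a)e(as/k)\neq0\qquad\text{for every }s\in\Z.
\]
Expanding $P$ and using orthogonality, we see that every residue $s$ is a sum of at most $J$ terms $\pm\bar d$ with $d\in D'$.

Now let $S\subseteq\Z/k\Z$ with $0<|S|\leq k/2$. The function $s\mapsto|(S+s)\setminus S|$ is even and subadditive, and its mean is at least $|S|/2$. So some $d\in D'$ satisfies
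\[
|S\cup(S+\bar d)|\geq\Big(1+\frac1{2J}\Big)|S|.
\]
Start from $S=\{0\}$ and apply this repeatedly, with $D'$ the set of unused elements. The set of subset sums has more than $k/2$ elements after
\[
\ll J\log(2k)\ll\frac{M\tau(\log2k)^2}{|D|}\leq\frac{|D|}{K_0^2}
\]
steps. If $K_0$ is large, we can do this twice, with disjoint elements, before half of $D$ is used. Two subsets of $\Z/k\Z$ with more than $k/2$ elements have sumset $\Z/k\Z$.
\end{proof}

The next two lemmas concern obstructions.

\begin{lemma}\label{lem:unique}
Let $Q'$ be admissible, and let $C\subseteq A$ clear $Q'$ over $Q$. Suppose that $t,t'\in\ZA$ are congruent modulo $Q$, and that $\sum_{n\in C}\|t/n\|$ and $\sum_{n\in C}\|t'/n\|$ are both less than $1/8$. Then $t\equiv t'\pmod{Q'}$.
\end{lemma}

\begin{proof}
For every integer $a$ there is $B\subseteq C$ with $\|(t-t')a/Q'\|=\|(t-t')R(B)\|<1/4$. But a nontrivial finite subgroup of $\mathbb R/\Z$ contains an element of norm at least $1/3$.
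\end{proof}

\begin{lemma}\label{lem:rigid}
Let $t\in\widehat\Z$, let $v\geq2$ be an integer, and let $\eps>0$. For $y\in\N$ put
\[
X_y(t):=\{d\leq y^v:\ d\mid L_y,\ |t_d|>y^{v-1-\eps}\}.
\]
If $|X_y(t)|\ll y^{v-\eps}$, then $t\in\Z$.
\end{lemma}

\begin{proof}
Let $d$ be the product of $v$ primes chosen independently and uniformly from $(y/2,y]$. Each value of $d$ has probability $O((\log y/y)^v)$. So, with probability $1-o(1)$, the integer $d$ is squarefree and $|t_d|\leq y^{v-1-\eps}$.

Let $d'$ be an independent copy of $d$, and change $d$ into $d'$ one prime at a time. Each of the $v+1$ products has the same distribution as $d$. Consecutive products have a common divisor larger than $(y/2)^{v-1}$, which exceeds $2y^{v-1-\eps}$ for large $y$. Hence $t_d=t_{d'}$ with probability $1-o(1)$, and so there is an integer $\lambda(y)$ such that $t_d=\lambda(y)$ with probability $1-o(1)$. The distributions of $d$ for $y$ and $y+1$ differ by $o(1)$ in total variation. Therefore $\lambda(y)$ is a constant $\lambda$ for large $y$.

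Fix $q\in\N$. With probability $1-o(1)$ we have $t_d=\lambda$, $qd\mid L_{qy}$ and $qd\notin X_{qy}(t)$. Then $|t_{qd}|\leq(qy)^{v-1}<d/2$, so $t_{qd}=t_d=\lambda$. Thus $t\equiv\lambda\pmod q$ for every $q$.
\end{proof}

Finally, we use Brun's upper bound sieve~\cite[Theorem~2.2]{HR} in the following form. If $\omega(\ell)\leq3$ residue classes are removed modulo each prime $\ell\leq X^{1/2}$, then the number of positive integers up to $X$ that remain is
\begin{equation}\label{eq:brun}
\ll X\exp\Big(-\sum_{\ell\leq X^{1/2}}\frac{\omega(\ell)}{\ell}\Big).
\end{equation}

\begin{lemma}\label{lem:sieve}
Let $h\neq0$, let $\cL$ be a set of primes, and let $d\leq x^{1/2}$ be $1$ or a prime. The number of $n\leq x$ such that $d\mid n$, $n+h$ is prime and all prime factors of $n$ lie in $\cL$ is
\[
\ll_h\frac{x\,e^{w(\cL,x)}}{d(\log x)^2}.
\]
\end{lemma}

\begin{proof}
Write $n=dm$ and $X=x/d$. For each $\ell\leq X^{1/2}$ with $\ell\nmid dh$, remove the class $dm+h\equiv0$, and remove also the class $m\equiv0$ if $\ell\notin\cL$. Now apply \eqref{eq:brun}. The $m$ with $dm+h\leq X^{1/2}$ contribute only $O_h(X^{1/2})$.
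\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Sufficiency, and all of the applications, rest on the following proposition.

\begin{proposition}\label{prop:main}
Suppose that $A$ has a ladder, with union $U$, and has no obstruction.
\begin{enumerate}
\item[(a)] If $R(A)=\infty$, then $A$ represents every positive admissible rational.
\item[(b)] If
\begin{equation}\label{eq:kakeya}
\sum_{\substack{m\in A\setminus U\\ m>n}}\frac1m\geq\frac1n\qquad\text{for all large }n,
\end{equation}
then $A$ represents every sufficiently small positive admissible rational.
\end{enumerate}
\end{proposition}

We first deduce Theorem~\ref{thm:main}. By part (a), only necessity and the last assertion remain. So suppose that $A$ represents every positive element of $G$. Condition (i) is then clear.

Let $r\in G$ be positive, and let $n_1<n_2<\cdots$ be the elements of $A$ greater than a given $y$. Take $k\geq0$ maximal with $\sum_{i\leq k}1/n_i<r$. The remainder lies in $G\cap(0,1/n_{k+1}]$, so a representation of it uses no element below $n_{k+1}$. Thus $A\cap(y,\infty)$ represents $r$.

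For (ii), take any strictly increasing chain $Q_0\mid Q_1\mid\cdots$ of admissible integers that contains a multiple of every admissible integer. (We may take all the ratios $Q_j/Q_{j-1}$ to be prime.) For each pair $(j,i)$ in turn, let $C_{j,i}$ be the union of $Q_j/Q_{j-1}$ disjoint representations of $1/Q_j$ by elements not used before. This set clears $Q_j$ over $Q_{j-1}$, and $R(C_{j,i})=1/Q_{j-1}\leq2^{1-j}$.

For (iii), let $t$ satisfy \eqref{eq:obs}, and choose $y$ so that the terms with $n>y$ contribute at most $1/8$. Let $s\in G$ with $0<s\leq1/(8K)$. Representing $s$ by elements greater than $y$ gives $\|ts\|\leq Ks+1/8\leq1/4$. So if $Q\geq8K$ is admissible, then $\|at_Q/Q\|\leq1/4$ for all $1\leq a\leq Q/(8K)$. Induction on $a$ gives $a|t_Q|/Q\leq1/4$ in this range, and hence $|t_Q|\leq4K$. Therefore $t_{Q_j}$ takes some value $\lambda$ infinitely often, and $t=\lambda\in\Z$. This proves Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:main}.

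For the proposition we need three lemmas. Given a ladder, write $U_i:=\bigcup_jC_{j,i}$ and $V:=U_1\cup U_2\cup U_3$.

\begin{lemma}\label{lem:split}
Suppose that $\Gamma(A)=\Z$. After permuting the sets $C_{j,1},\dots,C_{j,4}$ for each $j$, we have $\Gamma(A\setminus V)=\Z$.
\end{lemma}

\begin{lemma}\label{lem:bohr}
Suppose that $R(V)<1/2$. There are $s_0\in G\cap[0,R(V)]$, elements $t^{(1)},\dots,t^{(d)}\in\ZA$ and $\eta>0$ such that $V$ represents $s_0+s$ for every $s\in G$ with
\begin{equation}\label{eq:bohr}
|s|<\eta\qquad\text{and}\qquad\|t^{(\nu)}s\|<\eta\quad(1\leq\nu\leq d).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:approx}
Let $E\subseteq A$ satisfy $\Gamma(E)=\Z$, and let $r\in G$ lie in the closure of the set of numbers represented by $E$. For all $t^{(1)},\dots,t^{(d)}\in\ZA$ and $\eta>0$, there is a finite $B\subseteq E$ such that $s=r-R(B)$ satisfies \eqref{eq:bohr}.
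\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By the greedy algorithm, the numbers represented by $A\setminus U$ are dense in an interval $[0,r_0)$. Here $r_0=\infty$ in case (a). In case (b) we may take $r_0=R((A\setminus U)\cap(y,\infty))$ for any large $y$.

Let $r\in G\cap(0,r_0)$. Deleting finitely many initial steps of the ladder only enlarges $A\setminus U$, so we may assume that $R(U)<\min(r,1/2)$. Apply Lemma~\ref{lem:split} and then Lemma~\ref{lem:bohr}. Since $0<r-s_0<r_0$, Lemma~\ref{lem:approx} gives a finite $B\subseteq A\setminus V$ such that $s=r-s_0-R(B)$ satisfies \eqref{eq:bohr}. Hence $r-R(B)=R(B')$ for a finite $B'\subseteq V$, and $r=R(B\cup B')$.
\end{proof}

We now prove the lemmas. The use of a countable set of exceptional characters in the first is modelled on Fan~\cite{Fan}. The second combines Bogolyubov's argument~\cite{Bog} with compactness. The third adapts the closed semigroup argument of Bergelson and Simmons~\cite{BS}.

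\begin{proof}[Proof of Lemma~\ref{lem:split}]
If $t\in\Gamma(U_5)$, there is $J$ such that $\sum_{n\in C_{j,5}}\|t/n\|<1/8$ for all $j>J$. By Lemma~\ref{lem:unique}, $t$ is determined by $J$ and its residue modulo $Q_J$. So $\Gamma(U_5)$ is countable.

Let $W=U_1\cup\dots\cup U_4$ and $\Lambda=\Gamma(A\setminus W)\setminus\Z$. Then $\Lambda$ is countable, and we may assume that it is nonempty. Since $\Gamma(A)=\Z$, every $t\in\Lambda$ satisfies $\sum_{n\in W}\|t/n\|=\infty$.

List the elements of $\Lambda$ in a sequence in which each occurs infinitely often. Divide the indices $j$ into consecutive finite intervals $I_1,I_2,\dots$ such that the $k$th term $t$ of the sequence satisfies
\[
\sum_{j\in I_k}\sum_{i=1}^4\sum_{n\in C_{j,i}}\|t/n\|\geq4.
\]
Relabel the sets with $j\in I_k$ so that $i=4$ contributes at least $1$. Then no element of $\Lambda$ lies in $\Gamma(U_4)$, and so $\Gamma(A\setminus V)=\Gamma(A\setminus W)\cap\Gamma(U_4)=\Z$.
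\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bohr}]
Put $H_k=Q_k^{-1}\Z/\Z$, $\alpha=1/Q_0$, $\eta=\alpha^3/14$ and $d=16Q_0^6$. Fix $k$ for the moment. For $i=1,2,3$, let $S_i$ be the set of classes in $H_k$ that contain a number represented by $U_i$. Clearing $Q_k,Q_{k-1},\dots,Q_1$ in turn shows that
\[
S_i+H_0=H_k.
\]
In particular, $|S_i|\geq\alpha Q_k$. For $s\in H_k$, define
\[
f(s)=Q_k^{-2}\,\#\{(s_1,s_2,s_3)\in S_1\times S_2\times S_3:\ s_1+s_2+s_3=s\}.
\]
For each pair $(s_1,s_2)$ there is $s_3\in S_3$ with $s_1+s_2+s_3\in H_0$. Hence $f(\sigma_k)\geq\alpha^3$ for some $\sigma_k\in H_0$. It is important that $\sigma_k$ lies in a finite set independent of $k$.

Let $c_i(t)=Q_k^{-1}\sum_{s\in S_i}e(-ts)$. By Fourier inversion and Parseval's identity,
\[
f(s)=\sum_{t\bmod Q_k}c_1(t)c_2(t)c_3(t)e(ts),\qquad\sum_{t\bmod Q_k}|c_i(t)|^2\leq1.
\]
So the set $T_k$ of residues $t$ with $|c_1(t)|\geq\alpha^3/4$ has at most $d$ elements. Suppose that $s\in H_k$ satisfies $\|ts\|<\eta$ for all $t\in T_k$. Then $|c_1(t)|\,|e(ts)-1|\leq\alpha^3/2$ for every $t$, and the Cauchy--Schwarz inequality gives $|f(\sigma_k+s)-f(\sigma_k)|\leq\alpha^3/2$. Thus $f(\sigma_k+s)>0$. As $U_1,U_2,U_3$ are disjoint, the class $\sigma_k+s$ contains a number represented by $V$.

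Lift $T_k$ to a $d$-tuple in $\ZA$, padding with zeros. Along a subsequence of $k$, the class $\sigma_k$ is a constant $\sigma$ and the tuples converge to some $(t^{(1)},\dots,t^{(d)})$. Let $s_0$ be a number in the class $\sigma$ that is represented by $V$.

Now let $s\in G$ satisfy \eqref{eq:bohr}. For large $k$ in the subsequence, the denominator of $s$ divides $Q_k$, and the $k$th tuple agrees with its limit modulo this denominator. Hence $s_0+s\equiv R(B)\pmod1$ for some finite $B\subseteq V$. Since $|s_0-R(B)|<1/2$ and $|s|<1/2$, the congruence is an equality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Define a homomorphism $\psi:G\to(\mathbb R/\Z)^d$ by $\psi(s)=(t^{(1)}s,\dots,t^{(d)}s)$, and let
\[
H=\bigcap_{\eps>0}\overline{\{\psi(R(B)):\ B\subseteq E\text{ finite},\ R(B)<\eps\}}.
\]
A set with small enough reciprocal sum is disjoint from any given finite set. So $H$ is closed under addition. It is also closed and contains $0$, so it is a closed subgroup of the torus.

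Choose finite sets $B_k\subseteq E$ such that $s_k:=r-R(B_k)\to0$ and $\psi(s_k)$ converges to a point $z$. It suffices to show that $z\in H$. Indeed, we can then take $B=B_k\cup B'$, where $k$ is large, $\psi(R(B'))$ is close to $z$, and $R(B')$ is very small.

Suppose that $z\notin H$. Then some $m\in\Z^d$ satisfies $m\cdot H=\{0\}$ and $m\cdot z\neq0$. Put $u=\sum_\nu m_\nu t^{(\nu)}\in\ZA$. Since $s_k\to0$ but $us_k\to m\cdot z$, we have $u\notin\Z$. By compactness, there is $\eps\in(0,1)$ such that
\begin{equation}\label{eq:small}
\|uR(B)\|<\frac14\qquad\text{for all finite }B\subseteq E\text{ with }R(B)<\eps.
\end{equation}
As $u\notin\Gamma(E)$, the sum of $|u_n|/n$ over those $n\in E$ with $|u_n|>1/\eps$ diverges. Each such $n$ exceeds $1/\eps$, so each term is less than $1/4$ by \eqref{eq:small}. We can therefore choose a finite set $B$ of these $n$, with all $u_n$ of one sign, such that $\sum_{n\in B}|u_n|/n\in[1/4,1/2]$. Then $R(B)\leq\eps/2$ and $\|uR(B)\|\geq1/4$, contradicting \eqref{eq:small}.
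\end{proof}

\begin{remark}\label{rem:div}
Condition (iii) holds whenever the multiples of each admissible $Q$ in $A$ have divergent reciprocal sum. Indeed, \eqref{eq:obs} then forces $|t_n|\leq K$ for some multiple $n$ of $Q$. So $|t_Q|\leq K$ for all $Q$, and $t\in\Z$.

For example, let $A$ consist of the products of two distinct primes. For each large $p$, apply Lemma~\ref{lem:cover}(b) with $k=p$ to five disjoint sets of $\lceil\sqrt p(\log p)^2\rceil$ primes in $(p/2,p)$. This gives a ladder, and we recover the fact that $A$ represents every positive rational with squarefree denominator (see~\cite{Li}).
\end{remark}

\begin{remark}\label{rem:indep}
Pomerance's set does not represent $1$, but for each $Q$ it contains $Qp$ for all large primes $p$. By Remark~\ref{rem:div}, it satisfies (i) and (iii). So (ii) cannot be omitted.

Next, let $A$ consist of the odd numbers and the numbers $2^j(1+i2^j)$ with $j\geq1$ and $1\leq i\leq5$. The odd numbers have a ladder, by~\cite{Breusch,Stewart} and Theorem~\ref{thm:main}. We obtain a ladder in $A$ by inserting the $j$th doubling of the modulus once the modulus is divisible by the five numbers $1+i2^j$. Let $t$ be $0$ modulo every odd number and $1$ modulo every power of $2$. Then $\|t/n\|=0$ for odd $n$, and $\|t/n\|=2^{-j}$ for $n=2^j(1+i2^j)$. Hence $t$ is an obstruction, and (iii) cannot be omitted.
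\end{remark}

\section{Sparse sets of shifted primes: proof of Theorem~\ref{thm:primes}}\label{sec:primes}

Let $A$ be as in Theorem~\ref{thm:primes}, and fix $\kappa'$ with $\kappa<\kappa'<3/2$. We use two lemmas.

\begin{lemma}\label{lem:pladder}
The set $A$ has a ladder whose union satisfies $U(x)\ll x/(\log x)^8$.
\end{lemma}

\begin{lemma}\label{lem:pobs}
The set $A$ has no obstruction.
\end{lemma}

Assume these for the moment. For large $x$, the set $A\setminus U$ has at least $x^{2/3}$ elements up to $x$. So it has at least $n$ elements in $(n,(2n)^{3/2}]$ when $n$ is large, which gives \eqref{eq:kakeya}. Theorem~\ref{thm:primes} now follows from Proposition~\ref{prop:main}.

\begin{proof}[Proof of Lemma~\ref{lem:pladder}]
We index the ladder by $j\geq J$, where $J$ is large, and start with $Q_J=\lcm(A\cap[1,2^J])$. Implied constants in this proof do not depend on $J$.

Suppose that $Q_{j-1}$ has been defined. Put $x=2^j$ and $z=(\log x)^{20}$, and let $\cL_j$ be the set of prime factors of $Q_{j-1}$ greater than $z$. Consider those $n\in A\cap(x/2,x]$ that can be written as $n=k\ell$ with $\ell\in\cL_j$ and $\ell\nmid k$, and fix one such factorization for each. Sort these $n$ into classes according to the pair $(k,M)$, where $M$ is the power of $2$ with $M/2<\ell\leq M$. Call a class \emph{large} if it has at least $5\lceil\sqrt M(\log x)^2\rceil$ elements.

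From each large class choose five disjoint subsets of size $\lceil\sqrt M(\log x)^2\rceil$. By Lemma~\ref{lem:cover}(b) with $\tau=2\log x$, each of them clears $\lcm(Q_{j-1},k)$ over $Q_{j-1}$. Let $Q_j$ be the least common multiple of $Q_{j-1}$ and the integers $k$ of all large classes, and let $C_{j,i}$ be the union of the $i$th subsets. Then $C_{j,i}$ clears $Q_j$ over $Q_{j-1}$, and every element of a large class divides $Q_j$.

For each $M$ there are at most $2x/M$ values of $k$. So the number of elements that were chosen, or that lie in a class which is not large, is
\begin{equation}\label{eq:used}
\ll\sum_{M=2^\nu>z}\frac xM\sqrt M(\log x)^2\ll\frac{x}{(\log x)^8}.
\end{equation}
This gives the bound for $U(x)$, and hence $R(U)<\infty$.

It remains to show that every admissible prime power divides some $Q_j$. Let $E_j$ be the number of $n\in A\cap[1,2^j]$ that do not divide $Q_j$. We claim that
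\begin{equation}\label{eq:Ej}
E_j\leq\frac{x}{(\log x)^{\kappa'}}\qquad(x=2^j).
\end{equation}
We have $E_J=0$. Suppose that \eqref{eq:Ej} holds for $j-1$. Then $\gg x/(\log x)^\kappa$ elements of $A\cap[1,x]$ divide $Q_{j-1}$. Lemma~\ref{lem:sieve}, applied to the prime factors of $Q_{j-1}$, gives
\[
e^{w(\cL_j,x)}\gg\frac{(\log x)^{2-\kappa}}{\log z}.
\]
Now apply Lemma~\ref{lem:sieve} to the complement of $\cL_j$. The number of $n\in A\cap[1,x]$ with no prime factor in $\cL_j$ is
\[
\ll\frac{x\log z}{(\log x)^{3-\kappa}}=o\Big(\frac{x}{(\log x)^{\kappa'}}\Big),
\]
since $3-\kappa>3/2>\kappa'$. Only $O(x/z)$ integers up to $x$ are divisible by the square of a prime in $\cL_j$. Together with \eqref{eq:used}, this gives
\[
E_j\leq E_{j-1}+o\Big(\frac{x}{(\log x)^{\kappa'}}\Big)\leq\Big(\frac12+o(1)\Big)\frac{x}{(\log x)^{\kappa'}},
\]
which proves \eqref{eq:Ej} when $J$ is large. If $q$ is an admissible prime power, then the hypothesis and \eqref{eq:Ej} give $A(2^j;q)>E_j$ for some $j$. Hence $q\mid Q_j$.
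\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pobs}]
Let $t\in\Gamma(A)$. For $\lambda\in\Z$, let $\mathcal P_\lambda$ be the set of admissible primes $\ell$ with $t_\ell=\lambda$. Say that $\lambda$ is \emph{heavy at $x$} if $w(\mathcal P_\lambda,x)>(2-\kappa')\log\log x$. The sets $\mathcal P_\lambda$ are disjoint and $2-\kappa'>1/2$. So, for large $x$, at most one integer is heavy at some point of $[x,2x]$.

We bound the number of $n\in A\cap[1,x]$ for which $t_n$ is not heavy at $x$. By \eqref{eq:obs}, only $O(x/(\log x)^2)$ of them have $|t_n|>(\log x)^2$. For the others, every prime factor $\ell>z:=2(\log x)^2$ satisfies $t_\ell=t_n$.

By Lemma~\ref{lem:sieve}, the $n$ with no prime factor in $(z,x^{1/2}]$ number $O(x\log z/(\log x)^2)$. If $n$ has a prime factor $\ell$ in this range, then $\lambda=t_\ell$ is not heavy, and all prime factors of $n$ greater than $z$ lie in $\mathcal P_\lambda$. By Lemma~\ref{lem:sieve} with $d=\ell$, the number of these $n$ is
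\[
\ll\sum_{\ell\leq x^{1/2}}\frac{x\log z}{\ell(\log x)^{\kappa'}}\ll\frac{x(\log\log x)^2}{(\log x)^{\kappa'}}.
\]

Thus $t_n$ is heavy at $x$ for all but $o(x/(\log x)^\kappa)$ elements $n\in A\cap[1,x]$. In particular, there is a heavy integer at every large $x$. By the first paragraph, it is a constant $\lambda$. By hypothesis, each admissible prime power $q$ then divides some $n\in A$ with $t_n=\lambda$. So $t\equiv\lambda\pmod q$ for all such $q$, and $t=\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:golomb}]
Let $\cG$ be the set of Golomb primes. All densities below are relative to $\cG$. Erd\H{o}s~\cite{Erdos} proved that
\[
\cG(x)\sim\frac{x}{\log x\log\log x},\qquad w(\cG,x)=\log\log\log x+O(1).
\]
Agrawal~\cite[Theorem~1.4]{Agrawal} proved that if $(k,h)=1$ and no Golomb prime divides $(k,h-1)$, then the Golomb primes congruent to $h$ modulo $k$ have density
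\begin{equation}\label{eq:agrawal}
\frac1{\phi(k)}\prod_{\ell\mid k,\ \ell\in\cG}\Big(1-\frac1{\ell-1}\Big)^{-1}.
\end{equation}
Every integer $k$ that is admissible for $\cS-h$ satisfies these two conditions.

Call an admissible prime power $q$ \emph{rare} if $\{p\in\cS:q\mid p-h\}$ has density zero. Let $\cS'$ be the set of $p\in\cS$ such that $p-h$ has no rare divisor. It suffices to show that $\cS\setminus\cS'$ has density zero. For then $b$ is admissible for $\cS'-h$, the sum $\sum_{p\in\cS'}1/p$ diverges, and Theorem~\ref{thm:primes} applies to $\cS'$.

Let $F$ be a finite set of rare primes. By \eqref{eq:agrawal} and inclusion--exclusion, the $p\in\cG$ for which $p-h$ has no prime factor in $F$ have density at most $\prod_{\ell\in F}(1-1/\ell)$. They include all of $\cS$ apart from a set of density zero. Hence the sum of $1/q$ over rare prime powers $q$ converges.

Fix $0<\eps<1/2$, and let $x$ be large. For a prime power $q\leq x^{1-\eps}$, the sieve bound \eqref{eq:brun} shows that $O_{h,\eps}(\cG(x)/q)$ Golomb primes $p\leq x$ satisfy $q\mid p-h$. Here we remove $p\equiv0$ modulo the primes not dividing $q$, and $p\equiv1$ modulo the Golomb primes among them. Proper prime powers $q>x^{1-\eps}$ account for $O(x^{3/4})$ values of $p$.

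It remains to count the $p=mq+h$ with $q$ prime and $m\leq2x^\eps$. We fix $m$ and sieve $q$. If $h\neq1$, then \eqref{eq:brun} bounds the count by
\[
\ll_h\sum_{m\leq2x^\eps}\Big(\frac m{\phi(m)}\Big)^2\frac{x}{m(\log x)^2\log\log x}\ll\eps\,\cG(x).
\]
If $h=1$, then $m$ has no prime factor in $\cG$, and the count is
\[
\ll\frac{x}{(\log x)^2}\sum_m\frac1{\phi(m)}\ll\frac{x}{(\log x)^2}\prod_{\ell\leq2x^\eps,\ \ell\notin\cG}\Big(1+\frac1\ell\Big)\ll\eps\,\cG(x).
\]
So, for every $K$, the upper density of $\cS\setminus\cS'$ is
\[
O_h(\eps)+O_{h,\eps}\Big(\sum_{q>K,\ q\text{ rare}}\frac1q\Big).
\]
Let $K\to\infty$, and then let $\eps\to0$.
\end{proof}

\section{Sets with a level of distribution: proof of Theorem~\ref{thm:level}}\label{sec:level}

Suppose that $2\delta<\theta<1$ and that \eqref{eq:level} holds. Every positive integer is then admissible. We check the hypotheses of Proposition~\ref{prop:main}, and afterwards construct the counterexample.

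\subsection*{The ladder}
Fix an integer $u$ with
\begin{equation}\label{eq:u}
u-\frac{\delta(u+1)}{\theta}>\frac u2+2.
\end{equation}
Let $q$ be a large prime power, and put $x=q^{(u+1)/\theta}$ and $M=q^u$. There are $Mq^{o(1)}$ products $d$ of $u$ distinct primes in $(q/2,q)$, and each satisfies $qd\leq qM=x^\theta$. By \eqref{eq:level}, for each $d$ there are at least $x^{1-\delta}/(qM)$ multiples $k$ of $q$ with $kd\in A\cap(x,2x]$. Only $O(x/(qM))$ values of $k$ can occur. So one of them occurs for at least $Mx^{-\delta}q^{o(1)}$ values of $d$, and this exceeds $q^{u/2+2}$ by \eqref{eq:u}.

For this $k$, keep only those $d$ for which $(d,k)$ takes its most common value, and move that factor from $d$ to $k$. We obtain a multiple $k$ of $q$ and a set $D\subseteq[1,M]$ of divisors of $L_{q-1}$ such that
\[
kD\subseteq A\cap(x,2x],\qquad|D|\geq q^{u/2+3/2}.
\]
The elements of $D$ are coprime to $k$, since the original $d$ were squarefree.

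By Lemma~\ref{lem:cover}(b) with $\tau=q^{o(1)}$, any $\lceil q^{u/2+1/4}\rceil$ elements of $kD$ clear $L_q$ over $L_{q-1}$. We choose five disjoint sets of this size for each large prime power $q$ in turn. The earlier choices use only $O(q^{u/2+5/4})$ elements, so we can avoid them.

By \eqref{eq:u}, we have $q^{u/2+5/4}\leq x^{\theta-\delta}$. Hence the union $U$ of the chosen sets satisfies $U(X)\ll X^{\theta-\delta}$ for all $X$. So $R(U)<\infty$, and we have a ladder. Since $\theta<1$, the set $A\setminus U$ has at least two elements in $(n,2n]$ for all large $n$, which gives \eqref{eq:kakeya}.

\subsection*{Obstructions}
Let $t\in\Gamma(A)$, and fix $\eps>0$ with $2\delta/\theta<1-3\eps$. Let $y$ be large, and put $x=y^{2/\theta}$. By \eqref{eq:obs}, only $O(xy^{\eps-1})$ elements $n\in A\cap(x,2x]$ have $|t_n|>y^{1-\eps}$. Each $d\leq y^2$ with $|t_d|>y^{1-\eps}$ divides at least $x^{1-\delta}/y^2$ of them. By the divisor bound, the number of such $d$ is at most
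\[
x^\delta y^{1+\eps+o(1)}\ll y^{2-\eps}.
\]
Lemma~\ref{lem:rigid} with $v=2$ gives $t\in\Z$. This proves the first part of Theorem~\ref{thm:level}.

\subsection*{The counterexample}
Let $0<\theta<1/2$ and $\theta<2\delta$. Put $\gamma=\theta/(1-\theta)<1$, and fix $\eps>0$ with $\theta/2+\eps<\min(\delta,1/2)$. For each sufficiently large prime $p$, choose $a_p\in\{1,\dots,p-1\}$ uniformly and independently, and put $\eta_p=p^{-\gamma/2-\eps}$. Let $A$ consist of the numbers $mp$ such that $m\leq4p^\gamma$ and the fractional part of $a_p\bar m/p$ is at most $\eta_p$.

For a given $p$, Lemma~\ref{lem:cover}(a) shows that these fractional parts have sum at most
\[
\eta_p(8\eta_pp^\gamma+1)p^{o(1)}<1.
\]
They are all positive, so no nonempty sum of the residues $\bar m$ vanishes modulo $p$. Hence, for every nonempty finite $B\subseteq A$, the largest prime that divides an element of $B$ also divides the denominator of $R(B)$. Thus $A$ represents no power of $1/2$.

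Let $x$ be large and let $m\in(x^\theta,2x^\theta]$. Every prime $p\in(x/m,2x/m]$ satisfies $m\leq4p^\gamma$. The events $mp\in A$ for these primes are independent, and each has probability $\gg x^{-\theta/2-\eps}$. So the expected number that occur is $\gg x^{1-3\theta/2-\eps}/\log x$, which exceeds a positive power of $x$.

As $m$ varies and $x$ ranges over $[N,N+1]$, only $O(N)$ different counts arise. By Chernoff's inequality and the Borel--Cantelli lemma, almost surely every count is at least half of its mean once $x$ is large. Each $d\leq x^\theta$ divides at least $x^\theta/(2d)$ values of $m$. So $A\cap(x,2x]$ contains $\gg x^{1-\theta/2-\eps}/(d\log x)$ multiples of $d$, which gives \eqref{eq:level}. This completes the proof of Theorem~\ref{thm:level}.

\section{Piatetski-Shapiro sequences: proof of Theorem~\ref{thm:PS}}\label{sec:PS}

We use van der Corput's estimate~\cite[Theorem~5.13]{Titchmarsh}. If $k\geq2$ is fixed, $K=2^{k-1}$, and $|f^{(k)}|\asymp\lambda$ on an interval of length $O(N)$, then over that interval
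\begin{equation}\label{eq:vdc}
\sum_ne(f(n))\ll N\lambda^{1/(2K-2)}+N^{1-2/K}\lambda^{-1/(2K-2)}.
\end{equation}

First let $1<c<6/5$. Choose $\delta$ and $\theta$ with $1-1/c<\delta<\theta/2<1/6$, and put $N=x^{1/c}$. The $n$ with $\lfloor n^c\rfloor\in(x,2x]$ form an interval of length $\asymp N$, and $d\mid\lfloor n^c\rfloor$ if and only if the fractional part of $n^c/d$ is less than $1/d$. By \eqref{eq:vdc} with $k=2$,
\[
\sum_ne(jn^c/d)\ll(jx/d)^{1/2}+N(jx/d)^{-1/2}\qquad(j\geq1).
\]
Apply the Erd\H{o}s--Tur\'an inequality with the frequencies $j\leq d\log x$. For $d\leq x^\theta$, the number of $n$ with $d\mid\lfloor n^c\rfloor$ differs from its expected value by
\[
\ll\frac{N}{d\log x}+(x\log x)^{1/2}+N\Big(\frac dx\Big)^{1/2}=o\Big(\frac Nd\Big).
\]
So \eqref{eq:level} holds, and Theorem~\ref{thm:level} applies.

For the second assertion, fix a compact interval $I=[c_1,c_2]\subset(1,\infty)$. We need one lemma.

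\begin{lemma}\label{lem:metric}
There is $\sigma=\sigma(I)>0$ with the following property. If $x$ is large and $S\subseteq\N\cap[1,x]$ has at least $x^{1-\sigma}$ elements, then the set of $c\in I$ with $|A_c\cap S|<x^\sigma$ has measure at most $x^{-\sigma}$.
\end{lemma}

We first finish the proof of Theorem~\ref{thm:PS}, assuming this lemma.

\subsection*{The ladder}
Fix an integer $u>\max(2/\sigma,2c_2)$. For a prime power $q$, let $S_q$ be the set of numbers $qd$, where $d$ is a product of $u-1$ distinct primes in $(q/2,q)$. These sets are disjoint, $S_q\subseteq((q/2)^u,q^u]$, and $|S_q|=q^{u-1+o(1)}$. By Observation~\ref{obs}, any $q$ elements of $S_q$ clear $L_q$ over $L_{q-1}$.

By Lemma~\ref{lem:metric} with $x=q^u$ and the Borel--Cantelli lemma, almost every $c\in I$ satisfies $|A_c\cap S_q|\geq5q$ for all large $q$. For such $c$, every positive integer is admissible, and $A_c$ has a ladder with $U(x)\ll x^{2/u}$. Since $2/u<1/c$, condition \eqref{eq:kakeya} holds.

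\subsection*{Obstructions}
An obstruction may depend on $c$, so we first show that there are few candidates. For $y\in\N$, let $\mathcal T_y$ be the set of residues $t$ modulo $L_y$ with the following property: there are $c\in I$ and $y_0\in\N$, with $L_{y_0}\leq y$, such that
\[
|A_c\cap S_q|\geq q\quad\text{and}\quad\sum_{n\in A_c\cap S_q}\|t/n\|<\frac18\qquad\text{for all prime powers }q\in(y_0,y].
\]
By Lemma~\ref{lem:unique} (with $A=\N$), $t$ is determined by $y_0$, its residue modulo $L_{y_0}$, and the set $A_c\cap[1,y^u]$. Each $\lfloor n^c\rfloor$ is nondecreasing in $c$, so this set changes at most $y^{2u}$ times as $c$ runs through $I$. Hence $|\mathcal T_y|\leq2y^{2u+2}$.

Fix an integer $v\geq2$ with $v\sigma\geq2u+4$, and define $X_y(t)$ as in Lemma~\ref{lem:rigid}, with $\eps=1$. This set depends only on $t$ modulo $L_y$. Apply Lemma~\ref{lem:metric}, with $x=y^v$, to each $X_y(t)$ with $t\in\mathcal T_y$ that has at least $y^{v-1}$ elements. The exceptional sets have total measure at most $2y^{-2}$. So for almost every $c\in I$, all large $y$ and all $t\in\mathcal T_y$,
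\begin{equation}\label{eq:dichotomy}
|X_y(t)|<y^{v-1}\qquad\text{or}\qquad|A_c\cap X_y(t)|\geq y^3.
\end{equation}

Let $c$ satisfy this and the conclusion of the previous step, and let $t\in\Gamma(A_c)$. Since $R(A_c)<\infty$, we have $\sum_{n\in A_c}\|t/n\|<\infty$. So the residue of $t$ lies in $\mathcal T_y$ for all large $y$. Every $n\in X_y(t)$ has $\|t/n\|>y^{-2}$, so the second alternative in \eqref{eq:dichotomy} fails for large $y$. Lemma~\ref{lem:rigid} now gives $t\in\Z$, and Theorem~\ref{thm:PS} follows from Proposition~\ref{prop:main}.

\begin{proof}[Proof of Lemma~\ref{lem:metric}]
Implied constants may depend on $I$, and we assume that $\sigma\leq1/5$. Passing to a subset, we may suppose that $S\subseteq(X,2X]$ and $|S|\geq x^{1-2\sigma}$, where $x^{1/2}\leq X\leq x$. Divide $I$ into $O(\log x)$ intervals of length at most $1/\log X$. Let $I'$ be one of them, with left endpoint $c'$, and put $N=X^{1/c'}$. If $c\in I'$ and $\lfloor z^c\rfloor\in S$, then $z\in[N/3,3N]$.

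Let $F$ be the indicator function of $\bigcup_{m\in S}[\log\log m,\log\log(m+1))$, and put
\[
\Delta(s)=\sum_{N/3\leq n\leq3N}F(s+\log\log n)-\int_{N/3}^{3N}F(s+\log\log z)\,dz.
\]
When $s=\log c$ with $c\in I'$, the sum is $|A_c\cap S|$, and the integral is
\begin{equation}\label{eq:mainterm}
\sum_{m\in S}\big((m+1)^{1/c}-m^{1/c}\big)\gg Nx^{-2\sigma}.
\end{equation}
The Fourier transform of $\Delta$ is $\widehat F(\xi)W(\xi)$, where
\[
W(\xi)=\sum_{N/3\leq n\leq3N}e(\xi\log\log n)-\int_{N/3}^{3N}e(\xi\log\log z)\,dz.
\]

If $|\xi|\leq N$, the phase has a monotonic derivative of absolute value at most $1/2$. The sum and the integral then differ by $O(1)$, by~\cite[Lemma~4.8]{Titchmarsh}.

If $N<|\xi|\leq X^3$, the integral is $O(\log N)$, by integration by parts. The $k$th derivative of the phase has size $\asymp|\xi|/(N^k\log N)$, and this quantity lies in $[N^{-3/2},N^{-1/2}]$ for some $2\leq k\leq3c_2+2$. So \eqref{eq:vdc} gives $W(\xi)\ll N^{1-\rho}$, where $\rho=\rho(I)\in(0,1/2)$.

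If $|\xi|>X^3$, we use the trivial bounds $W(\xi)\ll N$ and $\widehat F(\xi)\ll X/|\xi|$.

Since $\int F^2\leq1$, Plancherel's theorem now gives
\[
\int\Delta(s)^2\,ds\ll N^{2-2\rho}+N^2X^{-1}\ll N^{2-2\rho}.
\]
So $|A_c\cap S|$ is at least half of \eqref{eq:mainterm} outside a subset of $I'$ of measure $O(x^{4\sigma}N^{-2\rho})$. Take $\sigma=\rho/(6c_2)$. Then $N\geq N^{2\rho}\geq x^{6\sigma}$, and the lemma follows on summing over $I'$.
\end{proof}

\section{Sets closed under a multiplication: proof of Theorem~\ref{thm:digits}}\label{sec:digits}

The set $A$ is a disjoint union of finitely or infinitely many progressions $\{a_ig^e:e\geq0\}$. We may assume that $a_1,\dots,a_{6g}$ are coprime to $g$. We build a ladder whose moduli have the form $g^eL$ with $(L,g)=1$, starting from $\lcm(a_1,\dots,a_{6g})$. There are two kinds of step.
\begin{enumerate}
\item Pass from $g^{e-1}L$ to $g^eL$. By Observation~\ref{obs}, the elements $a_ig^e$ with $i\leq5g$ provide five disjoint clearing sets. Their reciprocal sum is $O_g(g^{-e})$.
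\item For $i>6g$, let $b_i$ be the largest divisor of $a_i$ that is coprime to $g$. Choose $5b_i$ elements of the $i$th progression with reciprocal sum less than $2^{-i}$. Once $e$ is so large that they all divide $g^eb_i$, pass from $g^eL$ to $g^e\lcm(L,b_i)$. By Observation~\ref{obs}, the chosen elements provide five disjoint clearing sets.
\end{enumerate}
Make infinitely many steps of the first kind, and insert one step of the second kind for each $i>6g$. This gives a ladder. The $g$ progressions with $5g<i\leq6g$ are unused, and each meets $(n,gn]$ for all large $n$. So \eqref{eq:kakeya} holds.

Let $t\in\Gamma(A)$. Then $|t_n|/n\to0$ as $n\to\infty$ in $A$. Hence $|t_{gn}|<n/2$, and so $t_{gn}=t_n$, for all large $n\in A$. If $n,n'\in A$ are large, it follows that
\[
t_n=t_{g^en}\equiv t_{g^en'}=t_{n'}\pmod{g^e}\qquad\text{for every }e.
\]
So $t_n$ is a constant $\lambda$ for all large $n\in A$. Every admissible prime power divides such an $n$, and therefore $t=\lambda$. Theorem~\ref{thm:digits} now follows from Proposition~\ref{prop:main}.

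\end{document}
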